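\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\LCut}{\textsc{Length-Bounded Cut}}
\newcommand{\MaxCut}{\textsc{Max-Cut}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\title{Length-Bounded Cuts: Hardness on Interval Graphs and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \LCut{} problem asks whether deleting at most $\beta$ edges of a graph can destroy all $s$-$t$-paths with at most $\lambda$ edges. Bentert, Heeger, and Knop solved it in polynomial time on proper interval graphs and conjectured that this extends to all interval graphs. We show that the conjecture is false unless NP has quasi-polynomial-time algorithms. Under the same assumption, interval graphs do not even admit a quasi-polynomial-time algorithm. The hardness holds for simple graphs with unit costs and unit lengths.

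We also prove that the problem is W[1]-hard on planar graphs for the parameter $\beta$, even when combined with pathwidth and maximum degree. This answers a question of Kolman. Assuming ETH, there is no $f(\beta)\cdot n^{o(\sqrt\beta)}$-time algorithm for planar graphs.
\end{abstract}

\section{Introduction}

A maximum-flow computation tells us how many edges have to fail before two vertices of a network are disconnected. Often a route is already useless when it is too long, and then the relevant question is how many edges have to fail before no short route is left. This question goes back to Ad\'amek and Koubek~\cite{AK71} and leads to the following problem.

\begin{center}
\fbox{\parbox{.93\textwidth}{\LCut\\[2pt]
\emph{Input:} An undirected graph $G=(V,E)$, vertices $s$ and $t$, positive integers $\beta$ and $\lambda$.\\
\emph{Question:} Is there a set $F$ of at most $\beta$ edges such that every $s$-$t$-path in $G-F$ has more than $\lambda$ edges?}}
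\end{center}

An edge set that meets all $s$-$t$-paths with at most $\lambda$ edges is a \emph{$\lambda$-cut}. Finding a smallest one is NP-hard, and a line of research has asked which graph classes and which parameters make the problem tractable. We address two cases that this research left open: interval graphs, and planar graphs with a small budget~$\beta$.

\subsection{Related Work}

Baier et al.~\cite{Baier10} proved NP-hardness for $\lambda=4$ and gave an $O(n^{2/3})$-approximation. Lee~\cite{Lee17} showed that every constant ratio is Unique-Games-hard. Exhaustive search solves the problem in $n^{O(\beta)}$ time. Golovach and Thilikos~\cite{GT11} proved that it is W[1]-hard for $\beta$ and fixed-parameter tractable for $\beta+\lambda$. It is fixed-parameter tractable for treedepth, but W[1]-hard for pathwidth~\cite{DK18}. Bentert, Heeger, and Knop~\cite{BHK} strengthened the hardness to pathwidth plus maximum degree, and also proved it for the feedback vertex number. On graphs of treewidth $\tau$ the problem can be solved in $\lambda^{O(\tau)}\cdot n$ time~\cite{Kolman18}, and Gima~\cite{Gima26} recently showed fixed-parameter tractability for $\tau+\lambda-\dist(s,t)$.

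Graph classes were studied systematically by Bazgan et al.~\cite{Bazgan19}. They gave a polynomial-time algorithm for cographs and proved NP-hardness for split graphs and for bipartite graphs. Bentert et al.~\cite{BHK} added a polynomial-time algorithm for proper interval graphs. This left interval graphs as the only unresolved class in the hierarchy of Bazgan et al., and Bentert et al.\ conjectured that their result extends to this class.

On planar graphs the problem is NP-hard~\cite{FHNN18} and fixed-parameter tractable for $\lambda$~\cite{Kolman18}. Kolman~\cite{Kolman18} asked whether it is also fixed-parameter tractable there for the number of deleted edges.

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:interval}, is a reduction from \MaxCut{} with $k$ edges to \LCut{} on interval graphs that runs in $k^{O(\log k)}$ time. A polynomial-time algorithm for interval graphs would therefore solve every problem in NP in $n^{O(\log n)}$ time. So the conjecture of Bentert et al.\ fails under a standard assumption, which is implied by ETH. We stress that the reduction is not polynomial: we do not prove NP-hardness in the usual sense.

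We use long intervals to carry bits from one place to another, as Adhikary et al.~\cite{ABMR21} did for \MaxCut{} on interval graphs. In our setting the long intervals are arranged like the contents of a stack. The main new ingredient is a gadget that reverses the top part of this stack. Each reversal weakens the bits involved by a polynomial factor, and only the topmost bit can be restored. A halving schedule, in the spirit of Hennie and Stearns~\cite{HS66}, restores every bit after $O(\log k)$ reversals.

Theorem~\ref{thm:planar} answers Kolman's question negatively, unless $\mathrm{FPT}=\mathrm{W[1]}$. It also extends the lower bound of Bentert et al.\ for pathwidth plus maximum degree to planar graphs. In particular, assuming ETH, the linear dependence on the treewidth in the exponent of Kolman's algorithm cannot be avoided on planar graphs. The reduction builds on the ladders with detours from~\cite{BHK} and on the encoding of cliques by grid tilings~\cite[Chapter~14]{Cygan15}.

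\subsection{Preliminaries}

We write $[a]=\{1,\dots,a\}$, and logarithms are binary. Graphs are simple, $n$ is the number of vertices, $\Delta$ is the maximum degree, and $\pw$ is the pathwidth. An \emph{interval graph} is the intersection graph of a finite family of closed real intervals, which may contain repetitions. \emph{Quasi-polynomial time} means time $2^{(\log n)^{O(1)}}$.

ETH denotes the Exponential-Time Hypothesis. \textsc{Clique} is W[1]-hard for the solution size $k$ and, assuming ETH, has no $f(k)\cdot n^{o(k)}$-time algorithm for any computable $f$~\cite[Chapters~13 and~14]{Cygan15}. \MaxCut{} asks whether a given graph has a cut with at least $c$ edges. It is NP-hard~\cite{GJS76}. Hence ETH implies that, for some $\gamma>0$, it cannot be solved in $2^{O(k^\gamma)}$ time on graphs with $k$ edges.

A \emph{labeling} is a map $\ell\colon V\to\{0,\dots,\lambda+1\}$ with $\ell(s)=0$ and $\ell(t)=\lambda+1$. It \emph{keeps} an edge if the labels of the endpoints differ by at most one, and \emph{breaks} the edge otherwise. It is \emph{optimal} if it breaks as few edges as possible. \emph{Twins} are vertices with the same closed neighborhood. The first part of the next lemma is well known (see~\cite{Kolman18}).

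\begin{lemma}\label{lem:label}
The minimum size of a $\lambda$-cut is the number of edges broken by an optimal labeling. If $V\setminus\{s,t\}$ is partitioned into classes of twins, then some optimal labeling is constant on every class.
\end{lemma}

\begin{proof}
The edges broken by a labeling form a $\lambda$-cut. Conversely, for a $\lambda$-cut $F$, the labeling $v\mapsto\min\{\dist_{G-F}(s,v),\lambda+1\}$ breaks only edges of $F$.

For the second part, treat the classes one at a time. In the current class, pick a vertex with the fewest broken edges leaving the class, and give its label to the whole class. Now all edges inside the class are kept, and the number of broken edges leaving the class has not increased.
\end{proof}

\section{W[1]-Hardness on Planar Graphs}

In this section we reduce from \textsc{Clique} to prove the following.

\begin{theorem}\label{thm:planar}
\LCut{} on planar graphs is W[1]-hard for the combined parameter $\beta+\Delta+\pw$. Assuming ETH, it cannot be solved on planar graphs in $f(\kappa)\cdot n^{o(\kappa)}$ time for any computable function $f$, where $\kappa=\sqrt\beta+\sqrt\Delta+\pw$.
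\end{theorem}

\subsection{The Reduction}

Let $(\Gamma,k)$ be an instance of \textsc{Clique} with vertex set $[\nu]$ and $k\ge2$. Set
\[
Z=k\nu^2,\qquad X=k^2\nu^2,\qquad h=4X,\qquad \beta=k(3k+1),\qquad \lambda=2Z+kh+3 .
\]
A \emph{step} is a triple $(r,a,b)\in[k]\times[\nu]\times[\nu]$. We identify the steps with $1,\dots,Z$ in lexicographic order. The steps with the same $r$ form a \emph{row}, and those with the same $r$ and $a$ form a \emph{group}. Thus rows end at the multiples of $\nu^2$, and groups end at the multiples of $\nu$.

\paragraph{Columns.}
The graph $G$ has $3k+1$ columns, arranged from left to right as
\[
C_0,\ C_{1,1},C_{1,2},C_{1,3},\ \dots,\ C_{k,1},C_{k,2},C_{k,3}.
\]
In each column some steps are \emph{active}, and each active step has an \emph{offset}.
\begin{itemize}
\item In $C_0$ the active steps are $(r,1,1)$ for $r\in[k]$, all with offset $0$.
\item In $C_{c,i}$ the step $(r,a,b)$ is active if $r=c$ and $a=b$, or if $r\ne c$ and $\{a,b\}$ is an edge of $\Gamma$. For $i=1,2,3$ its offset is $\mu_rb$, $-\mu_rb$, and $-\mu_rb^2$, respectively, where $\mu_1=1-k$ and $\mu_2=\dots=\mu_k=1$.
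\end{itemize}
Any sum of at most $k$ offsets has absolute value at most $X$.

A \emph{bundle of length $L$} consists of $k+1$ internally disjoint paths with $L$ edges each. A column has main vertices $p_0,\dots,p_Z$. It contains a bundle of length two between $s$ and $p_0$, and another between $p_Z$ and $t$. If step $z$ is inactive, then $p_{z-1}$ and $p_z$ are joined by a bundle of length two. If $z$ is active with offset $o$, then they are joined by a single path of length two, the \emph{shortcut}, and by a bundle of length $2+h+o$, the \emph{detour}.

\paragraph{Rungs.}
A \emph{rung at $z$} is a path of length $2X$ between the vertices $p_z$ of two neighboring columns. We add a rung
\begin{itemize}
\item between $C_0$ and $C_{1,1}$ at the end of every row,
\item between $C_{c,3}$ and $C_{c+1,1}$ at the end of every group, and
\item between $C_{c,i}$ and $C_{c,i+1}$ at every $z\in[Z]$.
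\end{itemize}
We say that an edge set \emph{cuts} an active step of a column if it contains an edge of its shortcut.

\subsection{Forward Direction}

\begin{lemma}\label{lem:pforward}
If $\Gamma$ has a clique of size $k$, then $G$ has a $\lambda$-cut of size $\beta$.
\end{lemma}

\begin{proof}
Let $\{v_1,\dots,v_k\}$ be a clique. For every $r\in[k]$, cut the step $(r,1,1)$ in $C_0$ and the step $(r,v_r,v_c)$ in every $C_{c,i}$. All these steps are active, so this takes a set $F$ of $\beta$ edges.

Define $\pi(s)=0$ and $\pi(t)=\lambda+1$. In each column, let $\pi(p_z)$ be $2+2z$ plus the sum of $h+o$ over the cut steps $z'\le z$, where $o$ is the offset of $z'$. Since $\sum_r\mu_r=0$, the offsets of the cut steps in a column add up to zero. Hence $\pi(p_Z)=\pi(t)-2$.

The $\pi$-values at the ends of a bundle or of an intact shortcut differ by at most its length. At a rung, both columns have cut the same number of steps so far, so the $\pi$-values at its ends differ by at most $2X$, which is its length. Every $s$-$t$-path in $G-F$ is a concatenation of bundle paths, intact shortcuts, and rungs. Its length is thus at least $\pi(t)-\pi(s)=\lambda+1$.
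\end{proof}

\subsection{Backward Direction}

\begin{lemma}\label{lem:pbackward}
If $G$ has a $\lambda$-cut $F$ of size at most $\beta$, then $\Gamma$ has a clique of size $k$.
\end{lemma}

\begin{proof}
Consider an $s$-$t$-path that passes each step once, in order, and uses at most $k-1$ detours and at most one rung. Its length is at most
\[
4+2Z+(k-1)h+X+2X=4+2Z+kh-X\le\lambda .
\]
So $G-F$ contains no such path.

Suppose that $F$ has at most $k$ edges in some column. Then every bundle of this column contains an intact path, and we can follow the column from $s$ to $t$, taking detours only at cut steps. Hence $F$ cuts at least $k$ steps of this column. It follows that every column contains at least $k$ edges of $F$. The columns are edge-disjoint and $\beta=k(3k+1)$. Therefore $F$ cuts exactly $k$ steps in each column and contains no other edge.

Next consider a rung at $z$. Suppose that its two columns have $j$ and $j'>j$ cut steps among $1,\dots,z$. Follow the first column up to the rung, cross it, and follow the second column to $t$. This uses $j+(k-j')\le k-1$ detours, which is impossible. So the two numbers agree at every rung.

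In $C_0$ all $k$ active steps are cut. Any two neighboring columns have a rung at the end of each row, so every column has exactly one cut step per row. The rungs at the ends of groups show that, in row $r$, the cut steps of all columns $C_{c,i}$ have the same second coordinate $a_r$. The remaining rungs show that $C_{c,1}$, $C_{c,2}$, and $C_{c,3}$ cut the same step $(r,a_r,b_{r,c})$.

Following a single column gives a path whose length is $\lambda+1$ plus the sum of the offsets of its cut steps. This sum is thus nonnegative. Fix $c$ and write $b_r=b_{r,c}$. The columns $C_{c,1}$ and $C_{c,2}$ give $\sum_r(b_r-b_1)=0$, and $C_{c,3}$ gives $\sum_r(b_r^2-b_1^2)\le0$. Consequently,
\[
\sum_r(b_r-b_1)^2=\sum_r(b_r^2-b_1^2)-2b_1\sum_r(b_r-b_1)\le0,
\]
so all $b_r$ are equal. As the step $(c,a_c,b_c)$ is active, their common value is $a_c$. As $(r,a_r,a_c)$ is active, $\{a_r,a_c\}$ is an edge of $\Gamma$ for all $r\ne c$. Hence $\{a_1,\dots,a_k\}$ is a clique of size $k$.
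\end{proof}

\subsection{Running Time and Parameter Size}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The reduction takes polynomial time and is correct by Lemmas~\ref{lem:pforward} and~\ref{lem:pbackward}. Draw the columns vertically and the rungs horizontally, with $s$ above and $t$ below all columns. This drawing has no crossings. The vertices $s$ and $t$ have degree $(3k+1)(k+1)$, and all other degrees are $O(k)$.

For $z=1,\dots,Z$, take a bag with $s$, $t$, and the vertices $p_{z-1}$ and $p_z$ of all columns. Each bundle path, shortcut, and rung has both ends in one of these bags. Its inner vertices can be swept through copies of that bag, two at a time. This shows $\pw(G)=O(k)$. Hence $\kappa=O(k)$, and both statements follow from the corresponding ones for \textsc{Clique}.
\end{proof}

\section{Hardness on Interval Graphs}

We now turn to our main result.

\begin{theorem}\label{thm:interval}
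Given an instance of \MaxCut{} with $k$ edges, one can compute in $k^{O(\log k)}$ time an equivalent instance of \LCut{} on an interval graph. Consequently, the following holds for \LCut{} on interval graphs.
\begin{enumerate}
\item It has no quasi-polynomial-time algorithm unless every problem in NP has one.
\item Assuming ETH, there is a $\delta>0$ such that it cannot be solved in $O\bigl(2^{2^{\delta\sqrt{\log n}}}\bigr)$ time.
\end{enumerate}
\end{theorem}

The proof passes through a quadratic optimization problem on a stack, defined in Section~\ref{sec:arcs}. Section~\ref{sec:realize} realizes this problem by intervals, and Sections~\ref{sec:route} and~\ref{sec:expand} encode \MaxCut{} in it.

\subsection{Arc Systems}\label{sec:arcs}

\begin{definition}
An \emph{arc system} consists of \emph{junctions} $1,\dots,p$ that operate, in this order, on a stack of \emph{arcs}. The stack is empty at the beginning and at the end. Junction $J$ first pops a set $\In(J)$ of arcs and then pushes a set $\Out(J)$ of new arcs. These are the arcs \emph{at} $J$, and there is at least one of them. Every arc $u$ has a positive integer weight $w(u)$.

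Every junction $J$ comes with a linear order $<_J$ on the arcs at $J$. It lists $\In(J)$ in the order of popping and $\Out(J)$ in the order of pushing, and it may interleave the two lists arbitrarily. Two distinct arcs at $J$ \emph{meet at $J$} unless one is popped, the other is pushed, and the popped one comes first in $<_J$.
\end{definition}

Think of an arc as an interval from the junction that pushes it to the junction that pops it. The order $<_J$ is then the order of the endpoints near $J$, and two arcs meet if they overlap there.

A \emph{spin assignment} gives every arc $u$ a \emph{spin} $\sigma(u)\in\{-1,1\}$. Put $\tau_J(u)=\sigma(u)$ for $u\in\In(J)$ and $\tau_J(u)=-\sigma(u)$ for $u\in\Out(J)$. We say that $u$ \emph{sits at} $J$ if $\tau_J(u)=1$. So each arc sits at exactly one of its two junctions. The \emph{score} of $\sigma$ is
\[
\Phi(\sigma)=\sum_{J=1}^p\ \sum_{\{u,v\}\text{ meet at }J}w(u)\,w(v)\,\tau_J(u)\,\tau_J(v).
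\]

\subsection{From Arc Systems to Interval Graphs}\label{sec:realize}

\begin{lemma}\label{lem:realize}
Given an arc system and an integer $T$, one can compute an instance of \LCut{} on an interval graph that is a yes-instance if and only if $\max_\sigma\Phi(\sigma)\ge T$. The running time is polynomial in the total weight of the arcs and the encoding length of $T$.
\end{lemma}

We double all weights and multiply $T$ by four, so that the weights are even. Let $q$ be the number of arcs and $\Omega$ their total weight. Note that $p\le2q\le\Omega$.

\paragraph{Attractions.}
Number the arcs $1,\dots,q$ in the order in which they are popped, and call this number the \emph{rank}. Along $<_J$, the ranks increase on $\In(J)$ and decrease on $\Out(J)$. An arc \emph{passes} $J$ if it is pushed before $J$ and popped after $J$. Such an arc lies below all arcs at $J$ in the stack, so it has a larger rank than all of them.

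For an arc $u$ at $J$, let $d_J(u)$ be the total weight of the arcs that meet $u$ at $J$. Define the integers
\[
A=2\Omega q,\qquad P_J(u)=A+2\Omega\rank(u)-\frac{d_J(u)}2,\qquad M_J=\max_{u\text{ at }J}P_J(u).
\]
Since $0\le d_J(u)\le\Omega$, we have
\begin{gather}
A+\Omega<P_J(u)\le2A,\label{eq:range}\\
P_J(u)>P_{J'}(v)+\Omega\quad\text{whenever }\rank(u)>\rank(v),\label{eq:rank}
\end{gather}
for all arcs $u$ at $J$ and $v$ at $J'$.

\paragraph{Backbone.}
Set $\lambda=4p+3$, $n_0=\Omega+\sum_JM_J$, and $N=(\lambda+1)n_0$. For $i=0,\dots,\lambda+1$, the \emph{block} $B_i$ consists of copies of the interval $[3i-2,3i+2]$. We take $B_0=\{s\}$, $B_{\lambda+1}=\{t\}$, $|B_1|=|B_\lambda|=N^2$, and $|B_i|=N$ for all other $i$. Two different blocks intersect exactly if they are consecutive. The \emph{zone} of junction $J$ is the open interval $Z_J=(12J+1,12J+2)$. It lies in $B_{4J}$ and $B_{4J+1}$ and avoids all other blocks.

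\paragraph{Arc intervals.}
For the arcs $u$ at $J$, choose distinct points $x_J(u)\in Z_J$ in the order $<_J$. If $u$ is pushed at $J$ and popped at $J'$, then we add $w(u)$ copies of the interval $[x_J(u),x_{J'}(u)]$.

\paragraph{Anchors.}
Junction $J$ gets $M_J$ \emph{anchors}. They form a set $L_J$ of $A$ intervals of the form $[12J-2,y]$ and a set $R_J$ of $M_J-A$ intervals of the form $[y,12J+5]$, where each anchor has its own endpoint $y\in Z_J$. We place these endpoints so that
\begin{equation}\label{eq:anchors}
\text{the interval of every arc $u$ at $J$ intersects exactly $P_J(u)$ anchors of $J$.}
\end{equation}
To see that this is possible, consider first $u\in\In(J)$. It intersects all of $L_J$, so exactly $P_J(u)-A$ members of $R_J$ have to start before $x_J(u)$. By~\eqref{eq:range} and~\eqref{eq:rank}, these numbers lie in $[|R_J|]$ and increase along $<_J$. An arc $u\in\Out(J)$ intersects all of $R_J$, so exactly $A-(M_J-P_J(u))$ members of $L_J$ have to end after $x_J(u)$. These numbers lie in $[A]$ and decrease along $<_J$. Hence both sets can be placed as required.

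\medskip
Let $G=(V,E)$ be the intersection graph of all these intervals. It has $n_0$ vertices outside the backbone, and they are adjacent only to blocks among $B_3,\dots,B_{\lambda-1}$. For a spin assignment $\sigma$, define the labeling $\ell_\sigma$ as follows.
\begin{itemize}
\item The block $B_i$ gets label $i$.
\item The anchors in $L_J$ get label $4J$, and those in $R_J$ get label $4J+1$.
\item If $u$ sits at $J$, then its copies get label $4J$ if $u\in\In(J)$, and label $4J+1$ if $u\in\Out(J)$.
\end{itemize}

\begin{lemma}\label{lem:canonical}
Some labeling of the form $\ell_\sigma$ is optimal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:label}, some optimal labeling $\ell$ is constant on each block and on the copies of each arc. A labeling that gives label $i$ to $B_i$ for all $i$ keeps all edges within the backbone. It therefore breaks at most $n_0(\lambda N+n_0)<N^2$ edges. Any two consecutive blocks are joined by at least $N^2$ edges, so their labels under $\ell$ differ by at most one. As $\ell(s)=0$ and $\ell(t)=\lambda+1$, this forces $\ell(B_i)=i$ for all $i$.

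Since $\ell$ is optimal, no other vertex can keep more of its edges by changing its own label. Consider a vertex outside the backbone. It has fewer than $N$ neighbors outside the backbone. It keeps $3N$ edges to the backbone if its label $i$ is such that it is adjacent to all of $B_{i-1}$, $B_i$, and $B_{i+1}$. Otherwise it keeps at most $2N$ such edges. So it has a label of the first kind whenever one exists.

An anchor in $L_J$ is adjacent exactly to the blocks $B_{4J-1},B_{4J},B_{4J+1}$ and hence has label $4J$. In the same way, the anchors in $R_J$ have label $4J+1$.

Now take a copy of an arc $u$ that is pushed at $J$ and popped at $J'$. It is adjacent exactly to the blocks $B_{4J},\dots,B_{4J'+1}$. So its label lies between $4J+1$ and $4J'$, and all labels in this range keep $3N$ edges to the backbone. By~\eqref{eq:anchors}, label $4J+1$ keeps $P_J(u)$ edges to anchors.

Suppose that the copy has a label $i$ strictly between $4J+1$ and $4J'$. Then $i$ is within distance one of the anchor labels of only one junction $J''$. There are three cases.
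\begin{itemize}
\item If $J''=J$, then $i=4J+2$, and only edges to $R_J$ are kept. There are at most $A$ of them.
\item If $J''=J'$, then $i=4J'-1$, and only the $A$ edges to $L_{J'}$ are kept.
\item Otherwise $u$ passes $J''$, and at most $M_{J''}$ edges to anchors are kept.
\end{itemize}
By~\eqref{eq:range} and~\eqref{eq:rank}, each of these numbers is smaller than $P_J(u)-\Omega$. The copy has fewer than $\Omega$ neighbors among the arc intervals. So changing its label to $4J+1$ would keep more edges, a contradiction. Hence its label is $4J+1$ or $4J'$, and $\ell=\ell_\sigma$ for some $\sigma$.
\end{proof}

\begin{lemma}\label{lem:count}
The labeling $\ell_\sigma$ keeps $C+\Phi(\sigma)/4$ edges, where $C$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
The number of kept edges of the following kinds does not depend on $\sigma$: edges with an endpoint in the backbone, edges between anchors, and edges between copies of one arc.

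Labels that belong to different junctions differ by at least three. Thus a copy of $u$ keeps edges only to anchors of the junction $J$ at which $u$ sits, and it keeps $P_J(u)$ of them. An edge between copies of distinct arcs is kept exactly if both arcs sit at the same junction $J$. The intervals of two arcs at $J$ intersect exactly if the arcs meet at $J$. With $y_J(u)=(1+\tau_J(u))/2$, the number of kept edges is therefore a constant plus
\[
\sum_J\Bigl(\sum_{u\text{ at }J}w(u)P_J(u)\,y_J(u)+\sum_{\{u,v\}\text{ meet at }J}w(u)w(v)\,y_J(u)\,y_J(v)\Bigr).
\]
Expand this expression in the variables $\tau_J(u)$. The quadratic part is $\Phi(\sigma)/4$. The coefficient of $\tau_J(u)$ in the linear part is
\[
w(u)\Bigl(\frac{P_J(u)}2+\frac{d_J(u)}4\Bigr)=\frac{w(u)\,(A+2\Omega\rank(u))}2 .
\]
It is the same at both junctions of $u$, whereas $\tau_J(u)$ has opposite values at them. So the linear part vanishes.
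\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
The size of $G$ is polynomial in $\Omega$, and $C$ can be computed by evaluating one spin assignment. By Lemmas~\ref{lem:label}, \ref{lem:canonical}, and~\ref{lem:count}, a minimum $\lambda$-cut has $|E|-C-\max_\sigma\Phi(\sigma)/4$ edges. We set $\beta=|E|-C-T/4$. Every $\ell_\sigma$ breaks some edge, so if $\beta\le0$ we output a fixed no-instance instead.
\end{proof}

\subsection{Routing a Graph through a Stack}\label{sec:route}

A \emph{wire program} operates on a stack of \emph{wires} that is empty at the beginning and at the end. It has two kinds of operations.
\begin{itemize}
\item A \emph{gate} pops some wires and then pushes some new wires.
\item A \emph{flip} reverses the order of the top $j$ wires, for some $j\ge1$. These $j$ wires \emph{take part} in the flip, even if $j=1$.
\end{itemize}
The \emph{graph} of the program has the gates as vertices. Each wire is an edge between the gate that pushes it and the gate that pops it. The \emph{depth} of a wire is the number of flips in which it takes part.

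\begin{lemma}\label{lem:route}
Let $H$ be a graph with $k\ge2$ edges and no isolated vertices. In polynomial time one can compute a wire program whose graph is a subdivision of $H$ and in which all depths lie between $1$ and $D=4\lceil\log k\rceil+2$.
\end{lemma}

\begin{proof}
We first define a procedure $\mathrm{Refresh}(j)$. For $j=1$ it is a gate that pops one wire and pushes one new wire, its \emph{successor}. For $j>1$ it is the sequence
\[
\mathrm{Refresh}(\lceil j/2\rceil),\quad\text{flip the top $j$},\quad\mathrm{Refresh}(\lfloor j/2\rfloor),\quad\text{flip the top $j$}.
\]
By induction, $\mathrm{Refresh}(j)$ uses $O(j)$ operations and replaces each of the top $j$ wires by a successor in the same position. During the procedure, a wire and its successor together take part in at most $2\lceil\log j\rceil$ flips, namely two per level of the recursion.

Process the vertices of $H$ in any order. We maintain that the stack holds one wire for each edge of $H$ with exactly one processed endpoint. To process $v$, we first move the wires of the edges at $v$ to the top. This takes at most $2k$ flips, because two flips move any chosen wire to the lowest position that is not yet fixed. After each of these flips we refresh the whole stack. Then we add a gate for $v$. It pops the wires of the edges from $v$ to processed vertices and pushes one wire for each other edge at $v$.

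The graph of this program is a subdivision of $H$. A wire takes part in at most $2\lceil\log k\rceil$ flips during the refresh that creates it, in at most as many during the refresh that ends it, and in at most one flip in between. Finally, immediately before each gate that pops $r\ge1$ wires, we insert a flip of the top $r$ wires. This adds one to every depth and does not change the graph.
\end{proof}

\subsection{From Wire Programs to Arc Systems}\label{sec:expand}

Let $(H,c)$ be an instance of \MaxCut{} with $k\ge2$ edges and no isolated vertices. Take the wire program from Lemma~\ref{lem:route}, and let $m$ be its number of wires. We turn it into an arc system in which every gate stores a bit and every wire compares the bits of its two gates.

The number $q$ of arcs will be polynomial in $k$ and will not depend on the weights. We set
\[
W=5q^2\qquad\text{and}\qquad\Theta=W^{D+1}.
\]

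\paragraph{Wires.}
A wire of depth $d$ is represented by \emph{segments} of \emph{levels} $d,d-1,\dots,0$, one after the other. It starts as its segment of level $d$, and each flip in which it takes part lowers the level by one. A segment of level $j$ consists of $j+1$ arcs that are consecutive in the stack. For $j\ge1$, their weights in stack order are
\[
W^j,\ 2W^j,\ \dots,\ 2W^j,\ W^j,
\]
with $j-1$ entries $2W^j$. The single arc of level $0$ has weight $1$. We call all these arcs \emph{light}.

\paragraph{Flips.}
A flip becomes one \emph{flip junction} $J$. It pops the current segments of the participating wires. It then pushes their next segments, taking the wires in the order in which they were popped. This reverses the order of these wires on the stack.

The order $<_J$ lists the arcs wire by wire, again in the order of popping. Suppose that, for one wire, $J$ pops $u_0,\dots,u_j$ and pushes $v_0,\dots,v_{j-1}$, in this order. We interleave them as
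\begin{equation}\label{eq:interleave}
u_0<_Jv_0<_Ju_1<_Jv_1<_J\dots<_Jv_{j-1}<_Ju_j .
\end{equation}

\paragraph{Gates.}
A gate becomes a sequence of junctions joined by \emph{heavy} arcs $g_0,\dots,g_z$ of weight $\Theta$. The first junction only pushes $g_0$, and the last junction only pops $g_z$. Between them are $z$ \emph{inner} junctions. The $i$-th inner junction pops $g_{i-1}$ and pushes $g_i$. Between these two actions it pops one light arc, pushes one light arc, or is \emph{idle}. At every junction of a gate, $<_J$ lists $\Out(J)$ before $\In(J)$, so all its arcs meet.

The inner junctions first pop the level-$0$ arcs of the wires that the gate pops, one per junction. Then, for each wire of depth $d$ that the gate pushes, $d+1$ consecutive junctions push the arcs of its first segment. Immediately before each junction that pops a light arc, we may insert one idle junction. We decide on these insertions below.

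Since all depths are positive, every light arc has at least one end at a flip junction. Only light arcs occur at flip junctions.

\subsubsection*{Optimal spin assignments}

If $u$ and $v$ meet at $J$, we say that $v$ \emph{pulls} $u$ with strength $w(v)$ towards the spin for which $\tau_J(u)=\tau_J(v)$. Pulls in opposite directions cancel. In an assignment of maximum score, every arc with a nonzero total pull follows this pull, since negating its spin would otherwise increase $\Phi$.

A segment is \emph{alternating} if consecutive arcs in it have opposite spins.

\begin{lemma}\label{lem:alt}
Let $S$ be an alternating segment of level $j\ge1$ that is popped or pushed at a flip junction $J$.
\begin{enumerate}
\item[(a)] At $J$, the total pull of $S$ on any arc of another wire is zero.
\item[(b)] If $S$ consists of $u_0,\dots,u_j$ as in~\eqref{eq:interleave}, then it pulls $v_i$ with total strength $W^j$ towards the spin $\sigma(u_i)$.
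\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of weights, $\sum_{u\in S}w(u)\sigma(u)=0$. As $<_J$ lists the arcs wire by wire, an arc of another wire meets either all arcs of $S$ or none. This proves~(a).

The arc $v_i$ meets exactly the arcs $u_{i+1},\dots,u_j$ of $S$. Summing from $u_j$ downwards gives
\[
\sum_{i'>i}w(u_{i'})\,\tau_J(u_{i'})=W^j\sigma(u_{i+1})=-W^j\sigma(u_i).
\]
Since $\tau_J(v_i)=-\sigma(v_i)$, this proves~(b).
\end{proof}

Let $x$ assign a \emph{state} in $\{-1,1\}$ to every gate. The following rules define a spin assignment $\sigma_x$.
\begin{enumerate}
\item[(R1)] In each gate, $\sigma(g_i)$ is $(-1)^i$ times the state of the gate.
\item[(R2)] A light arc popped at the $i$-th inner junction of a gate has spin $\sigma(g_{i-1})$. A light arc pushed there has spin $\sigma(g_i)$.
\item[(R3)] In~\eqref{eq:interleave}, if $j\ge2$, then $\sigma(v_i)=\sigma(u_i)$ for all $i$.
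\end{enumerate}
Every arc is covered by exactly one rule, and all segments are alternating under $\sigma_x$. Note that (R3) does not apply to arcs of level $0$. These receive their spin from the gate that pops them.

\begin{lemma}\label{lem:regular}
Every spin assignment of maximum score is of the form $\sigma_x$.
\end{lemma}

\begin{proof}
Let $\sigma$ have maximum score. The light arcs have total weight at most $2qW^D$, and $W>4q$.

\emph{Rule (R1).} Suppose that $\sigma(g_{i-1})=\sigma(g_i)$ in some gate, and negate the spins of $g_i,\dots,g_z$. The term of $\{g_{i-1},g_i\}$ changes from $-\Theta^2$ to $\Theta^2$, and the other terms between heavy arcs do not change. Each light arc meets at most two heavy arcs. So the terms between a light and a heavy arc have total absolute value at most $4qW^D\Theta$. The score thus increases by at least $2\Theta^2-8qW^D\Theta>0$, a contradiction. Hence (R1) holds, with $\sigma(g_0)$ as the state of the gate.

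\emph{Rule (R2).} By (R1), both heavy arcs at the $i$-th inner junction $J$ have $\tau_J$-value $\sigma(g_{i-1})$. Together they pull a light arc at $J$ with strength $2\Theta$ towards the spin prescribed by (R2). The other end of this arc is at a flip junction, where the pull is at most $2qW^D<2\Theta$. Hence (R2) holds. In particular, the first segment of every wire is alternating.

\emph{Rule (R3).} We show, for $j=D,D-1,\dots,1$, that all segments of level $j$ obey the rules and hence are alternating. Assume this for all levels above $j$. First segments have been dealt with, so let $v$ be an arc of a segment of level $j$ that is not the first of its wire. Both ends of $v$ are at flip junctions.

By Lemma~\ref{lem:alt}(b), the preceding segment of its wire pulls $v$ with strength $W^{j+1}$ towards the spin prescribed by (R3). All other segments of level above $j$ at these two junctions belong to other wires. By Lemma~\ref{lem:alt}(a), they exert no pull on $v$. Each remaining arc has weight at most $2W^j$, so the remaining pull at the two junctions is at most $4qW^j<W^{j+1}$. Hence $v$ obeys (R3).
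\end{proof}

\subsubsection*{The score of $\sigma_x$}

Let $e$ be a wire that is pushed by gate $a$ and popped by gate $b$. At its last flip, \eqref{eq:interleave} reads $u_0<_Jv_0<_Ju_1$. Here $v_0$ meets $u_1$ but not $u_0$, and the pair $\{u_1,v_0\}$ contributes $W\sigma_x(u_0)\sigma_x(v_0)$ to the score. By the rules, $\sigma_x(u_0)$ is a fixed sign times $x(a)$, and $\sigma_x(v_0)$ is a fixed sign times $x(b)$. So the contribution is
\[
W\varepsilon_e\,x(a)\,x(b)
\]
for a sign $\varepsilon_e$ that does not depend on $x$.

This sign depends only on the part of the system up to the junction that pops $v_0$. Inserting an idle junction immediately before that junction negates it. By deciding on the idle junctions from left to right, we can therefore prescribe all signs $\varepsilon_e$. Each edge of $H$ corresponds to a path of wires. We give sign $-1$ to one wire on each such path, and sign $1$ to all other wires.

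\begin{lemma}\label{lem:score}
There is an integer $C'$, computable in polynomial time, such that for every $x$
\[
\Bigl|\Phi(\sigma_x)-C'-W\sum_{e}\varepsilon_e\,x(a_e)\,x(b_e)\Bigr|<q^2,
\]
where the sum is over all wires, and $a_e$ and $b_e$ are the gates of $e$.
\end{lemma}

\begin{proof}
We go through the terms of $\Phi(\sigma_x)$. At a junction $J$ of a gate, all arcs have the same $\tau_J$-value, so these terms do not depend on $x$. At flip junctions there are four kinds of terms.
\begin{itemize}
\item Two arcs of positive level in the same wire $e$. Both spins are fixed signs times $x(a_e)$, so the term does not depend on $x$.
\item An arc of level $0$ and an arc of the same wire $e$. This is the term $W\varepsilon_ex(a_e)x(b_e)$ computed above.
\item Arcs of different wires, at least one of them of positive level. Group these terms by pairs of segments. Each group adds up to zero by Lemma~\ref{lem:alt}(a).
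\item Two arcs of level $0$. There are fewer than $q^2$ such terms, and each is $\pm1$.
\end{itemize}
Let $C'$ be the sum of the terms at junctions of gates and the terms of the first kind.
\end{proof}

\subsection{Correctness and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Fix the states of the gates that correspond to vertices of $H$; they define a cut of $H$. Consider the path of wires that corresponds to an edge of $H$. The product of the terms $\varepsilon_ex(a_e)x(b_e)$ along this path is $1$ if the edge is cut, and $-1$ otherwise. In the first case, the states of the inner gates of the path can be chosen so that all these terms are $1$. In the second case at least one term is $-1$, and exactly one is achievable. So if $c^*$ is the size of a maximum cut of $H$, then
\[
\max_x\sum_e\varepsilon_e\,x(a_e)\,x(b_e)=m-2(k-c^*).
\]
By Lemmas~\ref{lem:regular} and~\ref{lem:score}, the maximum score differs from $C'+W(m-2k+2c^*)$ by less than $q^2$. Set
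\[
T=C'+W(m-2k+2c)-q^2 .
\]
Since $W>q^2$, the maximum score is at least $T$ if and only if $c^*\ge c$. Lemma~\ref{lem:realize} now yields an equivalent instance of \LCut{} on an interval graph.

The wire program has polynomially many operations and wires, and a wire consists of $O(D^2)$ arcs. Hence $q$ and $W$ are polynomial in $k$. The total weight is at most $qW^{D+1}=k^{O(\log k)}$. This also bounds the size of the instance and the running time, up to the constant in the exponent.

A quasi-polynomial function of $k^{O(\log k)}$ is quasi-polynomial in $k$, and \MaxCut{} is NP-hard. This proves the first consequence. For the second, note that the instance satisfies $\sqrt{\log n}\le c_0\log k$ for a constant $c_0$. An algorithm with running time $O\bigl(2^{2^{\delta\sqrt{\log n}}}\bigr)$ would thus solve \MaxCut{} in $O\bigl(2^{k^{\delta c_0}}\bigr)+k^{O(\log k)}$ time. For sufficiently small $\delta$ this contradicts ETH.
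\end{proof}

\section{Conclusion}

Unless NP has quasi-polynomial-time algorithms, the polynomial-time solvability of \LCut{} on proper interval graphs does not extend to interval graphs. This decides the last class in the hierarchy of Bazgan et al.~\cite{Bazgan19}. We also showed that planarity does not make the problem fixed-parameter tractable for the budget, even when pathwidth and maximum degree are added to the parameter, unless $\mathrm{FPT}=\mathrm{W[1]}$.

The main remaining question is whether the problem on interval graphs is NP-hard under polynomial-time reductions. Our reduction is superpolynomial for one reason: a wire takes part in $O(\log k)$ flips, and each flip costs a polynomial factor in the weights. If this loss reflects a real property of interval graphs, then there might be a $2^{n^{o(1)}}$-time algorithm. Under ETH the problem would then be neither polynomial-time solvable nor NP-hard.

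For planar graphs, it is natural to ask whether $f(\beta)\cdot n^{O(\sqrt\beta)}$ time is achievable, which would match Theorem~\ref{thm:planar}. Our reduction also leaves open the vertex-deletion version of Kolman's question.

\end{document}
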